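\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NB}{\mathcal{N}_{[\,]}}
\newcommand{\eps}{\varepsilon}

\title{Multivariate convex regression:\\ a short proof of the global risk bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a bounded convex function on a convex body in $\R^d$ from noisy values at random points. Han and Wellner proved that the minimax squared $L_2$ risk has order $n^{-4/(d+4)}$ on a polytope and $n^{-2/(d+1)}$ on a smooth body with $d\ge2$, the latter up to a logarithm in the plane. We give a short proof that assumes no entropy theorem. One counting lemma bounds the entropy of Lipschitz convex functions on a thin box. Applied to convex conjugates, it treats every convex body at once, with no decomposition of the domain. The planar upper bound improves from $n^{-2/3}\log n$ to $(\log n/n)^{2/3}$.

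With one standard empirical process inequality added, the same lemma also gives all the rates of Han and Wellner for the bounded least squares estimator, including adaptation to polyhedral functions.
\end{abstract}

\section{Introduction}

\subsection{Overview}
Let $\Omega\subset\R^d$ be a convex body, and let $\C(\Gamma)$ be the class of convex functions $f:\Omega\to[-\Gamma,\Gamma]$. We wish to estimate $f_0\in\C(\Gamma)$ from
\[
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n.
\]
The $X_i$ are i.i.d.\ with law $\nu$, and the centered errors $\xi_i$ are independent of each other and of the design. The loss is the squared $L_2(\nu)$ distance.

The main result of Han and Wellner \cite[Theorems 2.3--2.5]{HW} is that the minimax rate is $n^{-4/(d+4)}$ when $\Omega$ is a polytope and $n^{-2/(d+1)}$ when $\Omega$ is smooth, with a logarithmic gap for $d=2$. Most of the work behind it lies in the entropy bounds of Gao and Wellner \cite{GW}. These start from Bronshtein's theorem \cite{Br} on convex sets. Polytopes are treated by repeatedly paring off the boundary. A general body is then exhausted by a suitably constructed sequence of simplices, and the polytope bound is summed along that sequence. Other proofs are available for intervals \cite{Dr}, cubes \cite{GS} and polytopes \cite{Do}. For $d\ge4$, Kur, Dagan and Rakhlin \cite{KDR} obtained the upper bound $n^{-2/(d+1)}$ by another route, which combines level sets, the entropy of convex sets and chaining.

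The proof given here uses none of those results. Its upper bounds come from three observations.
\begin{enumerate}
\item After rescaling, a Lipschitz convex function is determined up to a bounded error by the integer parts of its Moreau envelope on a lattice. The second differences of these integers take five values. On a box $Q$ this gives entropy $|Q|^{1/2}\delta^{-d/2}$ at accuracy $\delta$.
\item On a simplex, the resulting bounds for a geometric grid of boxes form a convergent series.
\item On any body, the steep tangent planes of $f$ correspond to thin boxes in the domain of its homogenized conjugate. These boxes do not depend on $\Omega$, and the factor $|Q|^{1/2}$ makes them cheap. Approximating the conjugate there determines $f(x)$ up to a multiple of $\eps\sqrt{1\vee|\nabla f(x)|}$. This error has $L_2$ norm $O(\eps)$, because a bounded convex function has bounded variation on lines.
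\end{enumerate}
The third observation is the main new point. It replaces the whole analysis of the boundary, and it does not rely on the polytope case.

The other ideas have predecessors. Smoothing a convex object before counting goes back to Bronshtein \cite{Br}, and counting lattice values one after another goes back to Kolmogorov and Tikhomirov \cite{KT}. The envelope is Moreau's \cite{Mo}; Wang \cite{Wa} recently used it to control the noise in convex least squares. Guntuboyina and Sen \cite{GS} have an entropy bound for boxes, but it involves the sum of the side lengths and so gains nothing from one short side. Grids refined towards the faces of a polytope appear in \cite{Dr,GS,Gu,Do}. The statistical steps are standard. We credit them where they occur and prove those needed for the minimax theorem.

Section \ref{sec:minimax} states the minimax bounds, and Section \ref{sec:lse} states the least squares rates of \cite[Theorem 3.6]{HW}. Section \ref{sec:disc} comments on scope. The proofs are in Appendices \ref{app:minimax} and \ref{app:lse}; the minimax theorem needs only the first.

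\subsection{Notation and conventions}
We write $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms, and $|A|$ for the volume of a set. The standard simplex is $\Delta=\operatorname{conv}(0,e_1,\dots,e_d)$. The law $\nu$ has a density with values in $[\nu_{\min},\nu_{\max}]$, where $\nu_{\max}<\infty$. The $L_2$ norms under $\nu$ and under the uniform probability on $\Omega$ are $\|\cdot\|_\nu$ and $\|\cdot\|_\Omega$. The second is invariant under affine changes of variable, and $\|f\|_\nu^2\le\nu_{\max}|\Omega|\,\|f\|_\Omega^2$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide constants with the dependence allowed in the statement being proved.

\paragraph{Convex bodies.}
$\mathcal P_k$ is the set of convex polytopes that are unions of at most $k$ simplices with disjoint interiors. A cap is the intersection of $\Omega$ with a closed halfspace. Smoothness enters only in a lower bound, through the following condition.
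\begin{itemize}
\item[(S)] There is $c>0$ such that, for every small $t>0$, the body $\Omega$ has at least $ct^{-(d-1)/(d+1)}$ disjoint caps with volumes in $[ct,t/c]$.
\end{itemize}
This is Smoothness Assumption 1 of \cite{HW} in the two-sided form used in their proof. (Its printed statement lists only upper bounds, which every body satisfies.) A ball satisfies (S): it has $\asymp h^{-(d-1)/2}$ disjoint caps of height $h$, each of volume $\asymp h^{(d+1)/2}$.

\paragraph{Entropy numbers.}
A bracket $[l,u]$ is the set of functions between $l$ and $u$. Its width is $u-l$ and its size is $\|u-l\|$. The least number of brackets of size at most $\eps$ covering $\F$ is $\NB(\eps,\F,\|\cdot\|)$. We put
\[
H(\eps)=\log\NB(\eps,\C(1),\|\cdot\|_\Omega).
\]
When brackets on several parts of a domain are pasted together, the logarithms of their numbers add, and so do the integrals of their squared widths. On null sets we use the uniform bound as the bracket.

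\section{Global minimax risks}\label{sec:minimax}
The minimax risk is
\[
R_n=\inf_{\hat f}\sup_{f_0\in\C(\Gamma)}\E\|\hat f-f_0\|_\nu^2 .
\]

\subsection{Minimax risk upper bounds}
In this subsection $\E e^{t\xi_i}\le e^{\sigma^2t^2/2}$ for all real $t$. The usual exponential moment argument, as in Barron \cite{Ba}, reduces the problem to counting.

\begin{lemma}\label{lem:finite}
If $\hat f$ minimizes $\sum_i(Y_i-f(X_i))^2$ over a set $\F\subset\C(\Gamma)$ of $N$ functions, then
\[
\E\|\hat f-f_0\|_\nu^2\le4\min_{f\in\F}\|f-f_0\|_\nu^2+(16\sigma^2+8\Gamma^2)\frac{\log N}{n}.
\]
\end{lemma}

All the counting is done in the next lemma.

\begin{lemma}\label{lem:box}
Let $Q\subset\R^d$ be a closed coordinate box with side lengths $a_1\ge\dots\ge a_d\ge\delta>0$. Consider the convex functions $g$ on $Q$ that are $K$-Lipschitz in each coordinate and satisfy $|g|\le Ka_1$. They can be partitioned into at most
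\[
\exp\big(C_{d,K}\,|Q|^{1/2}\delta^{-d/2}\big)
\]
cells so that two functions in the same cell differ by at most $\delta$ on $Q$.
\end{lemma}

\begin{proposition}\label{prop:entropy}
\begin{enumerate}
\item[(i)] If $\Omega\in\mathcal P_k$, then $H(\eps)\le C_d\,k\,\eps^{-d/2}$ for all $\eps>0$.
\item[(ii)] For every convex body and $0<\eps\le1$,
\[
H(\eps)\le C_d\begin{cases}\eps^{-1}\log(2/\eps),&d=2,\\ \eps^{-(d-1)},&d\ge3.\end{cases}
\]
\end{enumerate}
\end{proposition}
These are the bounds of \cite{GW}, except that the logarithm there has exponent $3/2$.

\begin{theorem}\label{thm:upper}
Let $n\ge2$. If $\Omega\in\mathcal P_k$, then $R_n\le C(k/n)^{4/(d+4)}$. For every convex body,
\[
R_n\le C\begin{cases}(\log n/n)^{2/3},&d=2,\\ n^{-2/(d+1)},&d\ge3.\end{cases}
\]
The constant $C$ depends only on $d,\Gamma,\sigma$ and $\nu_{\max}|\Omega|$.
\end{theorem}

\subsection{Minimax risk lower bounds}

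\begin{theorem}\label{thm:lower}
Let the errors be $N(0,\sigma^2)$ with $\sigma>0$, and let $\nu_{\min}>0$. For every convex body, $R_n\ge c\,n^{-4/(d+4)}$. If $d\ge2$ and {\rm(S)} holds, then $R_n\ge c\,n^{-2/(d+1)}$. The constant $c>0$ depends only on $\Omega,\Gamma,\sigma,\nu$.
\end{theorem}

Both bounds come from Assouad's argument \cite{As}, applied to maxima of one convex function and some affine functions. The convex function is a quadratic for the first bound, as in \cite{GS}. It is zero for the second, as in \cite{GW,HW}.

\section{Least squares estimation}\label{sec:lse}
The bounded least squares estimator $\hat f_n$ is any minimizer of $\sum_i(Y_i-f(X_i))^2$ over $\C(\Gamma)$. In this section $\nu_{\min}>0$, and the errors are i.i.d.\ with $\E e^{t|\xi_1|}<\infty$ for some $t>0$. Probabilities and expectations are outer ones where necessary. A function is polyhedral if it is a maximum of finitely many affine functions. Let
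\[
\F_r=\{f\in\C(\Gamma):\|f-f_0\|_\nu\le r\}.
\]
The boxes used for Proposition \ref{prop:entropy}(i) also give the local entropy bound of \cite{HW}, which extends a result of \cite{Gu}.

\begin{lemma}\label{lem:local}
If $\Omega$ is a polytope and $f_0$ is polyhedral, then for $0<\eps\le r\le1/2$,
\[
\log\NB(\eps,\F_r,\|\cdot\|_\nu)\le C_{\Omega,\Gamma,\nu,f_0}\,(r/\eps)^{d/2}\big(\log(1/\eps)\big)^{d(d+4)/4}.
\]
\end{lemma}

\begin{theorem}\label{thm:lse}
For large $n$, the risk $\E\|\hat f_n-f_0\|_\nu^2$ is at most a constant times the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
 & polytope, polyhedral $f_0$ & polytope, any $f_0$ & any body, any $f_0$\\ \hline
$d=1$ & $n^{-1}(\log n)^{5/4}$ & $n^{-4/5}$ & $n^{-4/5}$\\
$d=2$ & $n^{-1}(\log n)^{3}$ & $n^{-2/3}$ & $(\log n/n)^{2/3}$\\
$d=3$ & $n^{-1}(\log n)^{21/4}$ & $n^{-4/7}$ & $n^{-1/2}\log n$\\
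$d=4$ & $n^{-1}(\log n)^{10}$ & $n^{-1/2}\log n$ & $n^{-1/3}$\\
$d\ge5$ & $n^{-4/d}(\log n)^{d+4}$ & $n^{-2/d}$ & $n^{-1/(d-1)}$\\ \hline
\end{tabular}
\end{center}
The constant and the threshold for $n$ depend on $\Omega,\Gamma,\nu$ and the error law. They depend on $f_0$ only in the polyhedral column.
\end{theorem}

\section{Discussion}\label{sec:disc}
Theorems \ref{thm:upper} and \ref{thm:lower} contain Theorems 2.3--2.5 of \cite{HW}, and Theorem \ref{thm:lse} contains the rates of their Theorem 3.6. Their assumption on simplicial approximation is not used. The published version of \cite{GW} also covers arbitrary bodies, so the only gain in the statements is the smaller planar logarithm. We do not claim that this logarithm is sharp. The remaining results of \cite{HW}, such as those on model selection, are not treated here.

Later work has sharpened some entries of the table. For general bodies and $d\ge4$, see \cite{KDR}. For polytopes and Gaussian errors, Wang \cite{Wa}, building on \cite{KGGS}, showed that the worst-case risk has order $\sqrt{\log n/n}$ for $d=4$ and $n^{-2/d}$ for $d\ge5$. We do not reprove these refinements.

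\appendix
\section{Proofs for Section \ref{sec:minimax}}\label{app:minimax}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $\lambda=1/(4\sigma^2+2\Gamma^2)$. For $f\in\F$ put $w_i=(f-f_0)(X_i)$ and $S_f=\sum_i(w_i^2-2\xi_iw_i)$, so that $\hat f$ minimizes $S_f$. Since $\lambda\sigma^2\le1/4$ and $\lambda w_i^2\le2$,
\[
\E\big[e^{-\lambda(w_i^2-2\xi_iw_i)}\mid X_i\big]\le e^{-\lambda w_i^2/2}\le1-\lambda w_i^2/4 .
\]
Hence $\E\exp\{\lambda(n\|f-f_0\|_\nu^2/4-S_f)\}\le1$. Summing over $\F$ and using Jensen's inequality gives
\[
\tfrac n4\,\E\|\hat f-f_0\|_\nu^2\le\E S_{\hat f}+\lambda^{-1}\log N .
\]
Finally, $\E S_{\hat f}\le\E S_f=n\|f-f_0\|_\nu^2$ for every $f\in\F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:box}]
Take $Q=\prod_i[0,a_i]$. Put $m_i=\sqrt{a_i/\delta}\ge1$ and $\kappa=1+d/4$, and rescale $g$ to
\[
G(y)=\kappa\delta^{-1}g(\delta m_1y_1,\dots,\delta m_dy_d),\qquad y\in B=\prod_i[0,m_i].
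\]
Then $|G|\le\kappa Km_1^2$, and $G$ is $\kappa Km_i$-Lipschitz in $y_i$. Define
\[
M(z)=\min_{w\in B}\{G(w)+|w-z|^2\},\qquad
Z=\{z\in\mathbb Z^d:|z_i|\le(2+\kappa K)m_i\text{ for all }i\}.
\]
Two functions belong to the same cell if they have the same array $(\lfloor M(z)\rfloor)_{z\in Z}$.

\emph{Number of cells.} The function $M$ is convex on $\R^d$, as a partial minimum of a jointly convex function. The function $M(z)-|z|^2$ is concave, as a minimum of affine functions. Therefore
\[
0\le M(z+e_i)-2M(z)+M(z-e_i)\le2,
\]
and the same second difference of $\lfloor M\rfloor$ lies in $\{-1,0,1,2,3\}$. On $\{0,1\}^d\subset B$ we have $|M|\le\kappa Km_1^2$. Reveal the other entries in order of $\ell_1$ distance from $\{0,1\}^d$. Each follows two already revealed entries on a coordinate line, so it has at most five possible values. The logarithm of the number of arrays is thus at most
\[
2^d\log(2\kappa Km_1^2+2)+\#Z\cdot\log5\lesssim\prod_im_i=|Q|^{1/2}\delta^{-d/2}.
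\]

\emph{Diameter of a cell.} Let $G,\tilde G$ have the same array. Take $y$ in the interior of $B$ and a subgradient $p\in\partial G(y)$. A lattice point $z$ nearest to $y+p/2$ lies in $Z$. For every $w\in B$,
\begin{align*}
G(w)+|w-z|^2&\ge G(y)+p\cdot(w-y)+|w-z|^2\\
&=G(y)+|y-z|^2+|w+p/2-z|^2-|y+p/2-z|^2 .
\end{align*}
The last square is at most $d/4$. Consequently
\[
G(y)+|y-z|^2-d/4\le M(z)\le\tilde M(z)+1\le\tilde G(y)+|y-z|^2+1 .
\]
By symmetry and continuity $|G-\tilde G|\le\kappa$ on $B$, which says $|g-\tilde g|\le\delta$ on $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}(i)]
Brackets of normalized size $\eps$ on each of the $k$ simplices paste to brackets of normalized size $\eps$ on $\Omega$. So assume $\Omega=\Delta$, and put $q=\sqrt{1+1/d}$. Every point has a barycentric coordinate of at least $1/(d+1)$. By the affine symmetry of $\Delta$, it suffices to construct brackets on
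\[
T=\Big\{x\in(0,1)^d:\sum_ix_i\le\frac d{d+1}=q^{-2}\Big\}.
\]
For $j\in\{1,2,\dots\}^d$ let $D_j=\operatorname{diag}(q^{-j_1},\dots,q^{-j_d})$ and $B_j=D_j[1,q)^d$. These boxes partition $(0,1)^d$. For each $\alpha>0$, the sum $\sum_j|B_j|^\alpha$ is a product of convergent geometric series.

If $B_j$ meets $T$, then $\sum_iq^{-j_i}\le q^{-2}$, so $D_j[0,q^2]^d\subset\Delta$. For $f\in\C(1)$, the function $f\circ D_j$ is then convex and bounded by $1$ on $[0,q^2]^d$, hence $C_d$-Lipschitz on $[1,q]^d$. By Lemma \ref{lem:box}, convex functions on $[1,q]^d$ that are bounded by $1$ and $C_d$-Lipschitz are covered by
\begin{equation}\label{eq:cube}
\text{at most }\exp(C_d'\delta^{-d/2})\text{ brackets of width }2\delta .
\end{equation}
This holds for all $\delta>0$. Indeed, one bracket suffices for $\delta\ge1$, and the range $q-1<\delta<1$ only affects the constant.

On $B_j$ take $\delta=\eps|B_j|^{-1/4}$, and paste. The integral of the squared width is at most $4\eps^2\sum_j|B_j|^{1/2}\lesssim\eps^2$. The logarithm of the number of brackets is at most $C_d'\eps^{-d/2}\sum_j|B_j|^{d/8}\lesssim\eps^{-d/2}$. Rescaling $\eps$ by a constant finishes the proof.
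\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}(ii)]
Map a simplex of largest volume in $\Omega$ affinely onto $\Delta$. Replacing the vertex $e_i$ by $x\in\Omega$ multiplies its volume by $|x_i|$. We may therefore assume $\Delta\subset\Omega\subset[-1,1]^d$. For $f\in\C(1)$ define
\[
h_f(u,s)=\sup_{x\in\Omega}\{u\cdot x-sf(x)\},\qquad(u,s)\in[-1,1]^d\times[0,1].
\]
This function is convex, bounded by $d+1$, and $1$-Lipschitz in each coordinate.

\emph{The partition.} Apply Lemma \ref{lem:box} to the restrictions of $h_f$ to these $d$-dimensional boxes:
\begin{itemize}
\item the top face $\{s=1\}$, with $\delta=\eps$;
\item the $2d$ strips $\{u_i=\pm1,\ s\le a\}$, with $\delta=\eps\sqrt a\le a$, for each $a\in\{1,\frac12,\frac14,\dots\}$ with $a\ge\eps^2$.
\end{itemize}
The common refinement is a partition of $\C(1)$ into $N$ cells, where
\[
\log N\lesssim\sum_a\sqrt a\,(\eps\sqrt a)^{-d/2}=\eps^{-d/2}\sum_aa^{(2-d)/4}
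\lesssim\begin{cases}\eps^{-1}\log(2/\eps),&d=2,\\ \eps^{-(d-1)},&d\ge3.\end{cases}
\]
It remains to put each cell inside a bracket of size $\lesssim\eps$.

\emph{A pointwise bound.} If $f,g$ lie in one cell, then
\begin{equation}\label{eq:dual}
|h_f(u,s)-h_g(u,s)|\le2\eps\sqrt s\qquad\text{whenever }|u|_\infty\vee s=1 .
\end{equation}
This is clear for $s=1$. For $\eps^2\le s<1$, use the strip with $s\le a<2s$. For $s<\eps^2$, use $|h_f-h_g|\le s\sup|f-g|\le2s$.

Now let $p\in\partial f(x)$, and choose $s=1/(1\vee|p|_\infty)$ and $u=sp$. Then $h_f(u,s)=u\cdot x-sf(x)$, whereas $h_g(u,s)\ge u\cdot x-sg(x)$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:point}
f(x)-g(x)\le2\eps\sqrt{1\vee|p|_\infty}.
\end{equation}

\emph{The bracket.} Let $U\in\C(1)$ be the pointwise supremum of the cell. Almost every $x\in\Omega$ is an interior point at which $U$ is differentiable. For such $x$, take $f_m$ in the cell with $f_m(x)\to U(x)$, and take $p_m\in\partial f_m(x)$. The $p_m$ are bounded. Since $f_m\le U$, their limit points are subgradients of $U$ at $x$, so $p_m\to\nabla U(x)$. By \eqref{eq:point}, every $g$ in the cell satisfies
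\[
U(x)-2\eps\sqrt{1\vee|\nabla U(x)|_\infty}\le g(x)\le U(x).
\]
On any line, $U$ has total variation at most $4$. Hence $\int_\Omega|\partial_iU|\le4\cdot2^{d-1}$ for each $i$. As $|\Omega|\ge1/d!$, the squared size of this bracket is at most $4\eps^2(1+d\,2^{d+1}d!)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose one member of $\C(1)$ from each bracket of a minimal cover, multiply by $\Gamma$, and apply Lemma \ref{lem:finite}. This gives
\[
R_n\le4\nu_{\max}|\Omega|\,\Gamma^2\eps^2+(16\sigma^2+8\Gamma^2)H(\eps)/n .
\]
Use Proposition \ref{prop:entropy} with $\eps=(k/n)^{2/(d+4)}$, $(\log n/n)^{1/3}$ and $n^{-1/(d+1)}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $f\in\C(\Gamma)$, and let $\ell_1,\dots,\ell_m$ be affine functions that are at most $\Gamma$ on $\Omega$. Put $\phi_j=(\ell_j-f)_+$. Suppose that the sets $A_j=\{\phi_j>0\}$ are disjoint and that $\|\phi_j\|_\nu^2\le\sigma^2/n$. For $\tau\in\{0,1\}^m$,
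\[
f_\tau=f+\sum_j\tau_j\phi_j=f\vee\max_{j:\tau_j=1}\ell_j\in\C(\Gamma).
\]
Let $\tau,\tau'$ differ only at $j$. The two laws of the sample have Kullback--Leibler divergence $n\|\phi_j\|_\nu^2/(2\sigma^2)\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. Every estimator satisfies
\[
\int_{A_j}(\hat f-f_\tau)^2\,d\nu+\int_{A_j}(\hat f-f_{\tau'})^2\,d\nu\ge\tfrac12\|\phi_j\|_\nu^2 ,
\]
so its two risks on $A_j$ add up to at least $\frac14\|\phi_j\|_\nu^2$. Averaging over $\tau$ and summing over $j$ gives $R_n\ge\frac18\sum_j\|\phi_j\|_\nu^2$.

In both constructions below, $|f|\le\gamma$, $\ell_j\le2\gamma$ and $\|\phi_j\|_\nu^2\asymp\gamma^2/n$, with constants independent of $\gamma$. For a small constant $\gamma>0$ the hypotheses above hold, and so $R_n\gtrsim m/n$.

\emph{Any body.} After a dilation, $\Omega$ lies in the unit ball. Let $h$ be a small constant times $n^{-1/(d+4)}$. Then $\Omega$ contains $m\gtrsim n^{d/(d+4)}$ disjoint balls of radius $h$, with centers $x_j$. Take
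\[
f(x)=\gamma|x|^2,\qquad\ell_j(x)=f(x)+\gamma(h^2-|x-x_j|^2).
\]
Each $\ell_j$ is affine, and $\|\phi_j\|_\nu^2\asymp\gamma^2h^{d+4}\asymp\gamma^2/n$.

\emph{Under {\rm(S)}.} There are $m\gtrsim n^{(d-1)/(d+1)}$ disjoint caps $C_j$ of volume $\asymp1/n$. Take $f=0$, and write $C_j=\Omega\cap\{\ell_j\ge0\}$ with $\max_\Omega\ell_j=\ell_j(x_j)=\gamma$. We have $\ell_j\ge\gamma/2$ on $(x_j+C_j)/2$, a subset of $C_j$ of volume $2^{-d}|C_j|$. Hence $\|\phi_j\|_\nu^2\asymp\gamma^2/n$.
\end{proof}

\section{Proofs for Section \ref{sec:lse}}\label{app:lse}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Divide $\Omega$ into finitely many simplices on which $f_0$ is affine, and subtract $f_0$. As in the proof of Proposition \ref{prop:entropy}(i), it suffices to bracket on $T$ the convex functions $g$ on $\Delta$ with $|g|\le2\Gamma$ and $\int_\Delta g^2\lesssim r^2$. At most $J=C_d(\log(1/\eps))^d$ boxes $B_j$ meet $T\cap[\eps^2,1]^d$. The rest of $T$ has volume at most $d\eps^2$, and there we use $[-2\Gamma,2\Gamma]$.

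For each of these boxes, $G=g\circ D_j$ has $L_2([0,q^2]^d)$ norm $\lesssim r|B_j|^{-1/2}$. Let $\rho=(q^2-q)/3$. For $y\in[1-\rho,q+\rho]^d$ and $w\in[-\rho,\rho]^d$, convexity gives
\[
2G(y+w)-G(y+2w)\le G(y)\le\tfrac12\{G(y+w)+G(y-w)\}.
\]
Averaging over $w$ shows that $|G|\le b_j:=Cr|B_j|^{-1/2}$ on $[1-\rho,q+\rho]^d$. Thus $G/b_j$ is bounded by $1$ and $C_d$-Lipschitz on $[1,q]^d$. Apply \eqref{eq:cube} to it with $\delta=\eps/(r\sqrt J)$. Each box contributes $4|B_j|b_j^2\delta^2\lesssim\eps^2/J$ to the squared size. The logarithm of the number of brackets is $\lesssim J\delta^{-d/2}=J^{(d+4)/4}(r/\eps)^{d/2}$.
\end{proof}

The last proof uses the following special case of \cite[Theorem 5.11]{vdG}, which \cite{HW} uses as well. Let $\PP_n$ be the empirical measure of an i.i.d.\ sample from $P$. Put $\mathbb G_n=\sqrt n(\PP_n-P)$ and $\|\psi\|_B^2=2P(e^{|\psi|}-1-|\psi|)$. There is a universal $C_0$ such that, if $\sup_{\psi\in\Psi}\|\psi\|_B\le r\le1$ and
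\[
C_0\Big(r+\int_{t/(64\sqrt n)}^r\sqrt{\log\NB(\eps,\Psi,\|\cdot\|_B)}\,d\eps\Big)\le t\le\sqrt n\,r^2,
\]
then
\begin{equation}\label{eq:vdg}
\PP\Big(\sup_{\psi\in\Psi}|\mathbb G_n\psi|>t\Big)\le C_0\exp\{-t^2/(C_0r)^2\}.
\end{equation}
The class $\C(\Gamma)$ is convex, so we can use a familiar device (see \cite{vdG2}) to apply this at a single radius, without peeling.

\begin{proof}[Proof of Theorem \ref{thm:lse}]
Let $W=\lambda(2|\xi|+4\Gamma)$, with $\lambda\in(0,1]$ so small that $\E W^2e^{2\Gamma W}\le1$. Put
\[
\psi_f(X,\xi)=\lambda\{2\xi(f-f_0)(X)-(f-f_0)^2(X)\}.
\]
This is a $W$-Lipschitz function of the value $f(X)\in[-\Gamma,\Gamma]$. A bracket $[l,u]$ for $f$, truncated to $[-\Gamma,\Gamma]$, therefore gives a bracket for $\psi_f$ of width at most $W(u-l)$. If $|\psi|\le Ww(X)$ with $0\le w\le2\Gamma$, then
\[
\|\psi\|_B^2\le\E\psi^2e^{|\psi|}\le\|w\|_\nu^2 .
\]
So $\|\psi_f\|_B\le r$ on $\F_r$, and the $\|\cdot\|_B$-bracketing numbers of $\{\psi_f:f\in\F_r\}$ are at most the $\|\cdot\|_\nu$-bracketing numbers of $\F_r$.

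The map $f\mapsto\PP_n\psi_f$ is concave, zero at $f_0$ and nonnegative at $\hat f_n$. Suppose $\|\hat f_n-f_0\|_\nu>r$. The point $f$ at distance $r$ from $f_0$ on the segment to $\hat f_n$ then has $\PP_n\psi_f\ge0$ and $P\psi_f=-\lambda r^2$. Hence $\mathbb G_n\psi_f\ge\lambda\sqrt n\,r^2$. Taking $t=\lambda\sqrt n\,r^2/2$ in \eqref{eq:vdg}, we find a constant $c>0$ such that
\begin{equation}\label{eq:risk}
\E\|\hat f_n-f_0\|_\nu^2\le r^2+4\Gamma^2C_0e^{-cnr^2}
\end{equation}
whenever $r\le1$ and
\begin{equation}\label{eq:cond}
r+\int_{cr^2}^r\sqrt{\log\NB(\eps,\F_r,\|\cdot\|_\nu)}\,d\eps\le c\sqrt n\,r^2 .
\end{equation}

Let $r^2$ be a large constant times the entry in the table. Then $r\to0$ and $nr^2/\log n\to\infty$. So the last term of \eqref{eq:risk} and the first term of \eqref{eq:cond} are negligible. On the range of integration, Lemma \ref{lem:local} and Proposition \ref{prop:entropy} bound the entropy by a constant times $L\eps^{-\alpha}$, where
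\[
(\alpha,L)=\begin{cases}
\big(d/2,\ r^{d/2}(\log n)^{d(d+4)/4}\big),&\text{polytope, polyhedral }f_0,\\
(d/2,\ 1),&\text{polytope (this includes every body if }d=1),\\
(1,\ \log n),&\text{any body},\ d=2,\\
(d-1,\ 1),&\text{any body},\ d\ge3.
\end{cases}
\]
According as $\alpha<2$, $\alpha=2$ or $\alpha>2$, the integral is at most a constant times $\sqrt L\,r^{1-\alpha/2}$, $\sqrt L\log n$ or $\sqrt L\,r^{2-\alpha}$. Thus \eqref{eq:cond} holds if, for a large constant $C$,
\[
nr^{2+\alpha}\ge CL\quad(\alpha<2),\qquad nr^4\ge CL(\log n)^2\quad(\alpha=2),\qquad nr^{2\alpha}\ge CL\quad(\alpha>2).
\]
Solving these inequalities for $r^2$ gives exactly the entries of the table.
\end{proof}

\end{document}
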